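# Polynomial Yaglom limits in reducible state spaces without spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Champagnat and Villemonais found the leading term, of order $n^{j(x)}\theta^n$, of an absorbed Markov chain that has a spectral gap and finitely many classes of maximal exponential parameter $\theta$. We remove both restrictions.

We first allow countably many classes, each converging pointwise at an arbitrary speed. The polynomial Yaglom limit then holds if and only if the matching upper bound on the survival probability holds. If the classes converge uniformly, the convergence is uniform wherever the index is finite, at the optimal speed $1/n$.

We then consider regenerative classes. For positive recurrent classes, a necessary and sufficient moment condition decides whether the longest chains of classes govern the process. For null recurrent classes, we prove a limit theorem without any regularity assumption. Under regular variation we compute $j$, which can be any non-negative real number.

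In countable state spaces this yields a Lyapunov criterion at the critical rate. Examples show where the results stop.

## 1 Introduction

Consider a Markov chain $(X_n)_{n\ge0}$ on $D\cup\{\partial\}$, where $D$ is a measurable space and $\partial$ is an absorbing point, reached at time $\tau_\partial$. Let $S$ be the restriction of its transition kernel to $D$. For a number $\theta\in(0,1]$ we set $K=\theta^{-1}S$, so that
$$\mu K^n=\theta^{-n}\,\mathbb P_\mu(X_n\in\cdot\,,\ n<\tau_\partial).$$
A probability measure $\nu$ with $\nu K=\nu$ is a quasi-stationary distribution (QSD) with exponential convergence parameter $\theta$. Our aim is to decide when
$$n^{-j}\,\mu K^n\xrightarrow[n\to\infty]{}\Lambda \tag{1.1}$$
in a weighted total variation norm, for some $j\ge0$ and some finite measure $\Lambda\neq0$. In that case $\mathbb P_\mu(X_n\in\cdot\mid n<\tau_\partial)$ converges to the QSD $\Lambda/\Lambda(D)$, called the Yaglom limit.

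For finite state spaces, the question goes back to Mandl [12] and is treated by van Doorn and Pollett [17]. The role of the longest chain of classes appears in Rothblum's index theorem [15]. Finite reducible systems of renewal equations with finite means were studied by Crump [7] and by Hambly and Nyberg [11]. For irreducible chains, the theory without spectral gap is that of $R$-recurrence [16, 13]. Ben-Ari and Jiang [2] give an exact existence criterion in that setting, and Pollett [14] studies polynomial corrections inside one $R$-transient class.

In general reducible state spaces, the reference result is Theorem 4.1 of Champagnat and Villemonais [5]. It assumes that finitely many classes have parameter $\theta$, that each converges uniformly in a weighted norm, and that the rest of the space is left at a strictly faster exponential rate. Its conclusion is their Condition (A):
$$\Big\|n^{-j_S(x)}\delta_xK^n-\sum_i\eta_{S,i}(x)\nu_{S,i}\Big\|_W\le\varepsilon_nW(x),\qquad x\in D,\quad \varepsilon_n\to0. \tag{A}$$
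Here $\theta$ is the supremum of the exponential decay parameters of the survival probabilities. The $\nu_{S,i}$ are countably many probability measures, the functions $\eta_{S,i}\ge0$ are non-zero, and $\sum_i\eta_{S,i}\nu_{S,i}(W)\le CW$. The polynomial convergence parameter
$$j_S(x)=\inf\{\ell\ge0:\ \liminf_n n^{-\ell}K^n1(x)=0\}$$
is required to be an integer. Villemonais [18] has since derived (A), up to periodicity, for all quasi-compact kernels. Both results involve a spectral gap and finitely many dominant classes.

We go beyond this setting in three directions.

* **Countably many classes, no gap.** Theorem 2.2 gives a necessary and sufficient condition for (1.1), with an explicit limit. Theorem 2.3 shows that, under uniform assumptions, (A) holds exactly when the index is finite everywhere. It contains [5, Theorem 4.1], up to a correction explained in Remark 2.
* **An exact moment criterion.** For positive recurrent classes, Theorem 4.2 replaces all assumptions on the rest of the space by a necessary and sufficient condition on truncated exponential moments.
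* **Null recurrent classes.** Theorem 4.3 treats finitely many recurrent classes of any type. If their return laws have regular variation indices $\alpha_i$, the exponent is $j=\max(\alpha_{i_0}+\dots+\alpha_{i_r})-1$, the maximum being over accessible chains of classes. This holds throughout the range $j\ge0$, even if no class satisfies the strong renewal theorem.

One would like to drop regular variation, at least when (1.1) holds in the Cesàro sense. Example 3 shows that this is impossible, for every integer $j\geq0$. We do not obtain equivalents for $j<0$. Example 2 shows that further local assumptions are needed there.

Section 2 deals with countably many classes. Section 3 contains two results on products of renewal sequences, which are applied to regenerative classes in Section 4. Section 5 treats discrete state spaces and gives the examples.

**Notation.** For a measurable $W\ge1$, $\mathcal M(W)$ is the Banach space of signed measures with norm $\|\mu\|_W=|\mu|(W)$, and $L^\infty(W)$ is the space of measurable functions with norm $\sup|f|/W$. We write $K_A=\mathbb 1_AK\mathbb 1_A$ and $T_A=\inf\{n\ge0:X_n\in A\}$. A set $A$ is *accessible* from $x$ if $\mathbb P_x(T_A<\infty)>0$. Functions vanish outside their domain, $0\cdot\infty=0$, and the constants $C,c>0$ may vary.

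## 2 Reducible state spaces with countably many classes

Let $D=E_\emptyset\cup\bigcup_{i\in I}E_i$ be a measurable partition, with $I$ non-empty and at most countable. Set $E=\bigcup_{i\in I}E_i$ and fix a measurable $W:D\to[1,\infty)$.

**Assumption (C1).** For each $i\in I$, there are a probability measure $\nu_i\in\mathcal M(W)$ on $E_i$ and a measurable $\eta_i:E_i\to(0,\infty)$ such that $\|\delta_xK_{E_i}^n-\eta_i(x)\nu_i\|_W\to0$ for every $x\in E_i$.

**Assumption (C2).** There is a strict partial order $\prec$ on $I$ such that, for $i'\ne i$ and $x\in E_i$, the set $E_{i'}$ is accessible from $x$ if and only if $i'\prec i$. Almost surely, the process never returns to a class $E_i$ that it has left.

**Assumption (C3).** For every $x\in E_\emptyset$, $K_{E_\emptyset}^nW(x)\to0$.

**Assumption (C4).** We have $KW\le CW$.

Assumptions (C2) and (C4) are (B2) and (B4) of [5], with $I$ countable. Assumptions (B1) and (B3) of [5] amount to uniform versions of (C1) and (C3). We assume (C1)–(C4) throughout this section.

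A *chain* of length $r$ is a sequence $i_0\succ\dots\succ i_r$. It is *issued from* $x$ if $E_{i_0}$ is accessible from $x$. The *index* $h(x)$ is the supremum of the lengths of the chains issued from $x$, and $h(x)=-1$ if there is none. We set
$$j(x)=h(x)\vee0,\qquad D_\ell=\{h\le\ell\}.$$
By (C2), $h$ has a constant value $h(i)$ on $E_i$. It is almost surely non-increasing along trajectories, and it decreases strictly when the process leaves a class of finite index.

Assumption (C1) gives $\nu_iK_{E_i}=\nu_i$. Hence $\sigma_i=\nu_iK-\nu_i$ is a non-negative measure carried by $D\setminus E_i$. Define
$$\bar\eta_i(x)=\mathbb E_x\big[\theta^{-T_E}\eta_i(X_{T_E});\,T_E<\infty\big],\qquad M_{ii'}=\sigma_i(\bar\eta_{i'}),$$
and, when $h(i)=0$, $\bar\nu_i=\nu_i+\sum_{n\ge0}\sigma_iK^n$. Note that $\bar\nu_iK=\bar\nu_i$. Let $\mathcal C_\ell$ be the set of chains of length $\ell$ with $h(i_0)=\ell$. Such chains satisfy $h(i_s)=\ell-s$. We put
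$$\Lambda_\ell(\mu)=\frac1{\ell!}\sum_{(i_0,\dots,i_\ell)\in\mathcal C_\ell}\mu(\bar\eta_{i_0})\,M_{i_0i_1}\cdots M_{i_{\ell-1}i_\ell}\;\bar\nu_{i_\ell}. \tag{2.1}$$

We begin with two properties of the index.

**Proposition 2.1.**

(i) *If $h(x)=\ell\in\mathbb Z_+$, a chain of $\mathcal C_\ell$ has a positive coefficient in $\Lambda_\ell(\delta_x)$ if and only if it is issued from $x$.*

(ii) *If $r\in\mathbb Z_+$ and $h(x)\ge r$, then $\psi_r(x):=\inf_{n\ge0}(n+1)^{-r}K^n1(x)>0$.*

*Proof.* Under $\mathbb P_{\nu_i}$, the law of the exit point from $E_i$, restricted to $D$, is a multiple of $\sigma_i$. So if $i'\prec i$, then $\sigma_i$ charges the set of points from which $E_{i'}$ is accessible.

(i) Suppose that $E_i$ is accessible from $y$ and that $h(y)\le h(i)<\infty$. No other class can be visited on the way to $E_i$, so $\bar\eta_i(y)>0$. It follows that $M_{i_si_{s+1}}>0$ along every chain of $\mathcal C_\ell$, and that $\bar\eta_{i_0}(x)>0$ exactly when $E_{i_0}$ is accessible from $x$.

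(ii) Survival probabilities are non-increasing, so $\psi_r(x)>0$ is equivalent to $\liminf_n n^{-r}K^n1(x)>0$. Since $K^{m+n}1\ge(n+1)^rK^m\psi_r$, it suffices to treat $x\in E_i$ with $h(i)\ge r$. For $r=0$, use (C1). For $r\ge1$, induction gives $\sigma_i(\psi_{r-1})>0$, and
$$K^n1(x)\ge\sum_{k<n}(n-k)^{r-1}\,K_{E_i}^kK(\mathbb 1_{D\setminus E_i}\psi_{r-1})(x).$$
By (C1), the last factor tends to $\eta_i(x)\sigma_i(\psi_{r-1})>0$ as $k\to\infty$. ∎

### 2.1 Case of pointwise convergence in the classes

**Theorem 2.2.** *Let $\varphi$ be measurable with $1\le\varphi\le W$. The following are equivalent.*

(a) *For every $\ell\in\mathbb Z_+$, there is $C_\ell$ such that $K^n\varphi\le C_\ell\,n^\ell\,W$ on $D_\ell$ for all $n\ge1$.*

(b) *For every $\ell\in\mathbb Z_+$ and every non-negative $\mu\in\mathcal M(W)$ carried by $D_\ell$, the sequence $n^{-\ell}\mu K^n$ converges in $\mathcal M(\varphi)$.*

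*In this case, the limit in (b) is $\Lambda_\ell(\mu)$. In particular, (1.1) holds for $\mu=\delta_x$ and $j=h(x)$ whenever $0\le h(x)<\infty$. Moreover, the measures $\bar\nu_i/\bar\nu_i(D)$ with $h(i)=0$ are QSDs, and every QSD in $\mathcal M(W)$ with parameter $\theta$ is a mixture of them.*

*Remark 1.* For $\varphi=1$, condition (a) reads $\mathbb P_x(n<\tau_\partial)\le C_\ell n^\ell\theta^nW(x)$. A sufficient condition for (a) is $\sup_nK^n_{\{j=\ell\}}W\le C_\ell W$ for every $\ell$. This follows by induction on $\ell$, decomposing at the exit time from $\{j=\ell\}$ and using (C4). △

*Remark 2.* By Proposition 2.1, $\bar\nu_i$ appears in the limit from $x$ exactly when a *longest* chain issued from $x$ ends at $i$. Theorem 4.1 of [5] states that accessibility of $E_i$ is enough, and this needs to be corrected. Take four states with holding probability $\theta<1$ and transitions $a\to b\to c$ and $a\to d$. Then $j(a)=2$, whereas $\mathbb P_a(X_n=d)=O(n\theta^n)$. △

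*Proof of Theorem 2.2.* Suppose that (a) fails for some $\ell$. Choose $x_k\in D_\ell$ and $n_k\geq1$ with $K^{n_k}\varphi(x_k)\ge4^kn_k^\ell W(x_k)$. For $\mu=\sum_k2^{-k}\delta_{x_k}/W(x_k)$, the sequence $n^{-\ell}\mu K^n\varphi$ is finite by (C4) and unbounded. So (b) fails.

Now assume (a). We prove (b) and identify the limit by induction on $\ell$. Let $\mathcal B_\ell$ be the space of measures of $\mathcal M(W)$ carried by $D_\ell$. It is stable under $K$. Let $\mathcal G$ be the subspace of those $\mu\in\mathcal B_\ell$ for which $L\mu=\lim_n n^{-\ell}\mu K^n$ exists in $\mathcal M(\varphi)$. Then $\mathcal G$ is stable under $K$, and $L(\mu K)=L\mu$.

**Step 1. Two closure properties.** Let $\mu\in\mathcal B_\ell$.

(P1) If $\mu_N\in\mathcal G$ and $\|\mu K^N-\mu_N\|_W\to0$, then $\mu\in\mathcal G$ and $L\mu=\lim_NL\mu_N$.

Indeed, (a) gives
$$\limsup_n\|n^{-\ell}\mu K^{N+n}-L\mu_N\|_\varphi\le C_\ell\|\mu K^N-\mu_N\|_W.$$
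So $n^{-\ell}\mu K^n$ is a Cauchy sequence, with the stated limit.

(P2) If $\delta_x\in\mathcal G$ for all $x$ in a measurable set carrying $\mu$, then $\mu\in\mathcal G$ and $L\mu=\int L\delta_x\,\mu(dx)$.

Indeed, take any measurable functions $f_n$ with $|f_n|\le\varphi$. The functions $x\mapsto n^{-\ell}K^nf_n(x)-L\delta_x(f_n)$ are bounded by $2C_\ell W$ and tend to $0$ on that set. Their $\mu$-integrals therefore tend to $0$. As $(f_n)$ is arbitrary, this is convergence in norm.

**Step 2. Measures of lower index.** We have $\mathcal B_{\ell-1}\subset\mathcal G$, and $L$ vanishes there, as does $\Lambda_\ell$. For $\ell\ge1$ this follows from (a). For $\ell=0$ it follows from (C3) and (P2), because the process started in $D_{-1}$ never visits $E$.

**Step 3. Classes of index $\ell$.** Let $h(i)=\ell$. Then $\sigma_i\in\mathcal B_{\ell-1}$ and
$$\nu_iK^n=\nu_i+\sum_{k<n}\sigma_iK^k .$$
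If $\ell=0$, this sequence is increasing and bounded in $\mathcal M(\varphi)$, so $L\nu_i=\bar\nu_i$. If $\ell\ge1$, the induction hypothesis gives $L\nu_i=\ell^{-1}\Lambda_{\ell-1}(\sigma_i)$.

For $x\in E_i$, we have $\delta_xK^N-\delta_xK_{E_i}^N\in\mathcal B_{\ell-1}$. By (C1), Step 2 and (P1), $\delta_x\in\mathcal G$ and $L\delta_x=\eta_i(x)L\nu_i=\Lambda_\ell(\delta_x)$. By (P2), the claim holds for all non-negative measures of $\mathcal B_\ell$ carried by $E$.

**Step 4. Remaining points.** Let $x\in E_\emptyset\cap D_\ell$ and $e_k=\theta^{-k}\mathbb P_x(T_E=k,X_k\in\cdot)$. Then $e_k\in\mathcal G$ by Step 3, and
$$\delta_xK^N=\delta_xK_{E_\emptyset}^N+\sum_{k\le N}e_kK^{N-k}.$$
By (C3) and (P1), $\delta_x\in\mathcal G$ and $L\delta_x=\sum_k\Lambda_\ell(e_k)=\Lambda_\ell(\delta_x)$. Property (P2) completes the induction. If $h(x)=\ell$, the limit is non-zero by Proposition 2.1.

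Finally, the measures $\bar\nu_i$ are finite by Step 3. If $\nu\in\mathcal M(W)$ is a QSD with parameter $\theta$, then $1=\nu K^n1\ge(n+1)\nu(\psi_1)$ for all $n$. So $\nu$ is carried by $D_0$, and $\nu=\Lambda_0(\nu)$. ∎

### 2.2 Case of uniform convergence in the classes

**Theorem 2.3.** *Assume in addition that*
$$\sup_{i\in I}\sup_{x\in E_i}\frac{\|\delta_xK_{E_i}^n-\eta_i(x)\nu_i\|_W}{W(x)}+\sup_{x\in E_\emptyset}\frac{K_{E_\emptyset}^nW(x)}{W(x)}\xrightarrow[n\to\infty]{}0. \tag{2.2}$$
*Then there is a constant $C$ such that, for all $n\ge1$ and all $x$ with $h(x)<\infty$,*
$$\big\|n^{-j(x)}\delta_xK^n-\Lambda_{j(x)}(\delta_x)\big\|_W\le\frac{C\,W(x)}n. \tag{2.3}$$
*Condition (A) holds with parameter $\theta$ if and only if $h$ is finite everywhere, and then $j_S=j$.*

*Remark 3.* The constant does not depend on the index, which may be unbounded. There may also be infinitely many classes of each index. (A remark in [5] mentions countably many classes, with finitely many of each index.)

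The speed $1/n$ is optimal as soon as some class $E_i$ has index $1$. Indeed, for $x\in E_i$ we have $\Lambda_1(\delta_x)(E_i)=0$, while $n^{-1}K^n(x,E_i)\sim\eta_i(x)/n$.

When $h\equiv\infty$, there may be no QSD at all. An example is the chain on $\mathbb Z_+$ with $S(k,k)=1/2$ and $S(k,k+1)=1/4$. △

*Proof of Theorem 2.3.* **Step 1. Generating function.** Let $|||\cdot|||$ be the operator norm on $L^\infty(W)$. Write $K=P+Q+J$, where
$$P=\sum_iK_{E_i},\qquad Q=\mathbb 1_EK-P,\qquad J=\mathbb 1_{E_\emptyset}K,$$
and let $\Pi=\sum_i\eta_i\otimes\nu_i$. By (C4) and (2.2), these operators are bounded, and $P^n\to\Pi$ and $J^n\to0$ in norm. Hence $P\Pi=\Pi P=\Pi^2=\Pi$, and $P^n-\Pi=(P-\Pi)^n$ for $n\ge1$. Both convergences are therefore geometric. So for some $R>1$, the formal series
$$G=\sum_{n\ge0}z^nJ^n,\qquad N=\sum_{n\ge0}z^n(P^n\mathbb 1_E-\Pi)$$
are finite for the submultiplicative norm $\|\sum_nz^nA_n\|_R=\sum_nR^n|||A_n|||$.

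Put $U=N+(1-z)^{-1}\Pi$. Sorting trajectories by the number $r+1$ of classes they visit gives
$$\sum_nz^nK^n=G\mathbb 1_{E_\emptyset}+\sum_{r\ge0}GU\,(zQGU)^r\,(\mathrm{Id}+zQG\mathbb 1_{E_\emptyset}).$$
Fix $x$ with $j(x)=\ell<\infty$. The terms with $r>\ell$ vanish at $x$. Expand each $U$ in the other terms and collect the products containing exactly $p+1$ factors $(1-z)^{-1}\Pi$. These products have $r\ge p$, so they are divisible by $z^p$. We obtain
$$\sum_nz^n\delta_xK^n=\delta_xB_{-1}+\sum_{p=0}^\ell\frac{z^p}{(1-z)^{p+1}}\,\delta_xB_p,\qquad\sum_{p=-1}^\ell\|B_p\|_R\le b^{\ell+1},$$
where $b\ge1$ depends on neither $x$ nor $\ell$. With $B_p=\sum_tz^tB_{p,t}$, this means
$$\delta_xK^n=\delta_xB_{-1,n}+\sum_{p=0}^\ell\sum_{t\le n}\binom{n-t}p\delta_xB_{p,t}.$$

**Step 2. Estimates uniform in $\ell$.** We have
$$\binom{n-t}p\le \frac{n^p}{p!}\quad(t\le n),\qquad\Big|\,\ell!\,n^{-\ell}\binom{n-t}\ell\mathbb 1_{t\le n}-1\Big|\le\frac{(\ell+1)(t+\ell)}n .$$
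Set $\Lambda'=\frac1{\ell!}\sum_t\delta_xB_{\ell,t}$. Then
$$\frac{\|n^{-\ell}\delta_xK^n-\Lambda'\|_W}{W(x)}\le b^{\ell+1}\Big(\frac{R^{-n}}{n^{\ell}}+\max_{0\le p<\ell}\frac{n^{p-\ell}}{p!}+\frac{C(\ell+1)^2}{n\,\ell!}\Big),$$
where the maximum is $0$ if $\ell=0$. For $n\ge b$, the three contributions are at most $bR^{-n}$, $b^2e^b/n$ and $C/n$, uniformly in $\ell$. For $n<b$, the left side is at most $|||K|||^n+be^b$.

This proves (2.3) with $\Lambda'$ in place of $\Lambda_\ell(\delta_x)$, and $\|\Lambda'\|_W\le be^bW(x)$. In particular (a) holds with $\varphi=W$, and Theorem 2.2 gives $\Lambda'=\Lambda_\ell(\delta_x)$.

**Step 3. Condition (A).** Suppose that $h$ is finite. By (2.3) and Proposition 2.1(ii), the exponential parameter of the process is $\theta$ and $j_S=j$. Condition (A) follows, with $\nu_{S,i}=\bar\nu_i/\bar\nu_i(D)$ for $h(i)=0$ and with $\eta_{S,i}$ read from (2.1). If instead $h(x)=\infty$ for some $x$, Proposition 2.1(ii) gives $j_S(x)=\infty$, so (A) fails. ∎

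## 3 Polynomial growth for products of renewal sequences

Sequences are indexed by $\mathbb Z_+$ and vanish at negative integers. We write $\hat a(s)=\sum_na(n)e^{-sn}$ and, for $a\ge0$, $a^\uparrow(n)=\max_{k\le n}a(k)$.

A *renewal law* is a probability $f$ on $\{1,2,\dots\}$ whose support has greatest common divisor $1$. Its *renewal sequence* is $u=\sum_{k\ge0}f^{*k}$. It satisfies $u(0)=1$, $u\le1$ and $\sum_n u(n)=\infty$. The renewal theorem [8] states that $u(n)\to1/m$, where $m\le\infty$ is the mean of $f$.

Our first result needs no assumption on the tails. Its proof uses the classical device of extracting a Bernoulli component.

**Proposition 3.1.** *Let $w$ be a convolution of finitely many renewal sequences, the empty convolution being $\delta_0$.*

(i) *For every absolutely summable sequence $a$ in a Banach space,*
$$\Big\|(a*w)(n)-w(n)\sum_ka(k)\Big\|=o(w^\uparrow(n)).$$

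(ii) *For every renewal sequence $u$, $w(n)=o\big((u*w)^\uparrow(n)\big)$.*

*Proof.* (i) Let $\Delta=\delta_0-\delta_1$. It suffices to treat $a=\Delta$. That case gives $w(n-k)-w(n)=o(w^\uparrow(n))$ for each $k$. Since $|w(n-k)-w(n)|\le w^\uparrow(n)$, the general case follows by dominated convergence.

The claim is clear for $w=\delta_0$. Assume it for $w$, and let $v=u*w$, where $u$ is the renewal sequence of $f$. Put $q=(\delta_0+f)/2$ and $e_N=\frac12\sum_{k<N}q^{*k}$. Then $\delta_0-q^{*N}=e_N*(\delta_0-f)$ and $(\delta_0-f)*u=\delta_0$, so
$$\Delta*v=(\Delta*q^{*N})*v+(\Delta*e_N)*w .$$
The sequence $\Delta*e_N$ is summable with sum $0$, and $w\le v$. The induction hypothesis therefore gives
$$\limsup_n\frac{|(\Delta*v)(n)|}{v^\uparrow(n)}\le\|\Delta*q^{*N}\|_1\qquad\text{for every }N.$$

Since $q(0)>0$ and $f$ is aperiodic, some $q^{*m}$ charges two consecutive integers $k$ and $k+1$. So $q^{*m}\ge\varepsilon\,\delta_k*\mathrm b$ for some $\varepsilon\in(0,1)$, where $\mathrm b=(\delta_0+\delta_1)/2$. Hence $\|\Delta*q^{*mN}\|_1\le\mathbb E\|\Delta*\mathrm b^{*Z_N}\|_1$, where $Z_N$ is binomial with parameters $N$ and $\varepsilon$. This tends to $0$, because $\|\Delta*\mathrm b^{*l}\|_1=2\max\mathrm b^{*l}\to0$.

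(ii) Apply (i) to $a=u\mathbb 1_{[0,N]}$. This gives $\limsup_n w(n)/(u*w)^\uparrow(n)\le1/\sum_{k\le N}u(k)$. Let $N\to\infty$. ∎

We say that $f$ has *exponent* $\alpha\in[0,1]$ if $1-\hat f$ is regularly varying at $0$ with index $\alpha$. Every law with finite mean has exponent $1$. Let $\bar f(x)=\sum_{k>x}f(k)$. By [3, Corollary 8.1.7], as $x\to\infty$,
$$\bar f(x)\sim\frac{1-\hat f(1/x)}{\Gamma(1-\alpha)}\quad\text{if }\alpha<1, \tag{3.1}$$
$$\frac1x\sum_{k\le x}kf(k)\sim1-\hat f(1/x)\quad\text{and}\quad\bar f(x)=o\big(1-\hat f(1/x)\big)\quad\text{if }\alpha=1. \tag{3.2}$$
We also use Potter's bounds, Karamata's Tauberian theorem and the monotone density theorem [3, Sections 1.5 and 1.7].

**Proposition 3.2.** *Let $f_0,\dots,f_r$ be renewal laws with exponents $\alpha_0,\dots,\alpha_r$ and renewal sequences $u_0,\dots,u_r$. Set $w=u_0*\dots*u_r$, $\beta=\sum_l\alpha_l$, and $\rho(n)=\hat w(1/n)/n$ for $n\ge1$. Then, with $1/\Gamma(0)=0$,*
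$$w(n)=\frac{\rho(n)}{\Gamma(\beta)}+o\big(\rho^\uparrow(n)\big).$$

*Remark 4.* For one factor, this follows from [8, 9]. A factor with $\alpha_l\le1/2$ need not be regularly varying [10, 4], so the general case cannot be obtained by convolving equivalents. Step 1 below uses Fourier inversion, as in [10, 9]. Step 2 differentiates the generating function, a device used for instance in [6]. △

*Proof of Proposition 3.2.* The sequence $\rho$ is regularly varying with index $\beta-1$.

**Step 1. The case $\beta>1$.** We first show that a law $f$ with exponent $\alpha>0$ satisfies
$$|1-\hat f(s+\mathrm it)|\ge c\,\big(1-\hat f(|t|)\big),\qquad0\le s\le|t|\le\pi. \tag{3.3}$$
For $t$ bounded away from $0$, this follows from aperiodicity and compactness. By symmetry it remains to treat small $t>0$. If $\alpha<1$, use (3.1) and
$$\operatorname{Re}\big(1-\hat f(s+\mathrm it)\big)\ge\big(1-\cos\tfrac12\big)\big(\bar f(\tfrac1{2t})-\bar f(\tfrac1t)\big).$$
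If $\alpha=1$, use (3.2) and
$$\operatorname{Im}\big(1-\hat f(s+\mathrm it)\big)\ge\frac{\sin1}e\;t\sum_{k\le1/t}kf(k)-\bar f(\tfrac1t).$$

Fourier inversion gives
$$\frac{w(n)}{\rho(n)}=\frac e{2\pi}\int_{-\pi n}^{\pi n}\chi_n(y)\,e^{\mathrm iy}\,dy,\qquad\chi_n(y)=\frac{\hat w((1+\mathrm iy)/n)}{\hat w(1/n)}.$$
Here $\chi_n(y)=\mathbb E e^{-\mathrm iyY_n}$ for a random variable $Y_n\ge0$ whose Laplace transform $\hat w((1+s)/n)/\hat w(1/n)$ tends to $(1+s)^{-\beta}$. Hence $\chi_n(y)\to(1+\mathrm iy)^{-\beta}$.

The function $\chi_n$ is the product of the factors $\hat u_l((1+\mathrm iy)/n)/\hat u_l(1/n)$, each of modulus at most $1$. If $\alpha_l>0$, then (3.3) and Potter's bounds show that this modulus is at most $C_\varepsilon|y|^{-\alpha_l+\varepsilon}$ for $1\le|y|\le\pi n$. Since $\beta>1$, dominated convergence applies. The Gamma density with shape $\beta$ equals $e^{-1}/\Gamma(\beta)$ at $1$, so $w(n)/\rho(n)\to1/\Gamma(\beta)$.

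**Step 2. A recursion.** Put $\tilde f_l(k)=kf_l(k)$ and $b_l=\tilde f_l*u_l$. Differentiating $\hat w=\prod_l(1-\hat f_l)^{-1}$ gives
$$n\,w(n)=\sum_{l=0}^r(b_l*w)(n). \tag{3.4}$$
By the monotone density theorem, $s\hat b_l(s)=-s\hat f_l'(s)/(1-\hat f_l(s))\to\alpha_l$ as $s\to0$. Karamata's theorem then gives
$$\sum_{k\le n}b_l(k)=\alpha_ln+o(n). \tag{3.5}$$
In particular $b_l(n)=o(n)$. Also $b_l(0)=0$.

**Step 3. The case $\beta<1$.** By (3.4) and (3.5), $w(n)\le(\beta+o(1))\,w^\uparrow(n-1)$, so $w$ is bounded. Since $b_l(n)=o(n)$, the same relations give $\limsup w\le\beta\limsup w$. Thus $w(n)\to0$. This is the claim, because $\rho(n)\to0$ and $\rho^\uparrow(n)\ge\rho(1)>0$.

**Step 4. The case $\beta=1$.** If $\alpha_l=0$, then $(b_l*w)(n)=o(n\,w^\uparrow(n))$ by (3.5).

If $\alpha_l>0$, Step 1 applies to $v=u_l*w$. So $v$ is regularly varying with index $\alpha_l>0$, and $v\sim v^\uparrow$. The sequence $\tilde f_l*v^\uparrow$ is non-decreasing, and its Laplace transform is equivalent to $\hat b_l(s)\hat w(s)\sim\alpha_l\hat w(s)/s$. Karamata's theorem for monotone sequences gives $(\tilde f_l*v^\uparrow)(n)\sim\alpha_ln\rho(n)$.

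For every $\varepsilon>0$ we have $0\le v^\uparrow-v\le\varepsilon v^\uparrow+C_\varepsilon$. Moreover,
$$\sum_{k\le n}\tilde f_l(k)\le Cn\big(1-\hat f_l(1/n)\big)=o(n\rho(n)).$$
Hence $(b_l*w)(n)=(\tilde f_l*v)(n)\sim\alpha_ln\rho(n)$.

Now (3.4) gives $w(n)=(1+o(1))\rho(n)+o(w^\uparrow(n))$. In particular $w^\uparrow(n)\le C\rho^\uparrow(n)+\frac12w^\uparrow(n)$ for $n\geq1$. So $w^\uparrow=O(\rho^\uparrow)$, and the claim follows. ∎

## 4 Reducible state spaces with regenerative classes

We now drop (C1)–(C4). The process may be defined on an enlarged filtered space, on which it is still a Markov chain with the same kernel. The set $I$ is at most countable.

**Assumption (R1).** There are a stopping time $T\ge1$, an $\mathcal F_T$-measurable mark $\xi\in I$ and probability measures $\lambda_i$ on $D$ such that
$$\mathbb P_x(T=n,\ \xi=i,\ X_n\in\cdot)=\mathbb P_x(T=n,\ \xi=i)\,\lambda_i\qquad\text{for all }x,n,i.$$

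For an initial law $\mu$, set
$$f_{\mu,i}(n)=\theta^{-n}\mathbb P_\mu(T=n,\xi=i),\qquad g_\mu(n)=\theta^{-n}\mathbb P_\mu(X_n\in\cdot\,,\ n<T\wedge\tau_\partial).$$
Write $f_{i,i'}$ and $g_i$ when $\mu=\lambda_i$, and put $f_i=f_{i,i}$. Write $i\to i'$ if $i\ne i'$ and $f_{i,i'}\not\equiv0$.

**Assumption (R2).** Each $f_i$ is a renewal law, and the relation $\to$ has no cycle.

We denote by $m_i\le\infty$ the mean of $f_i$ and by $u_i$ its renewal sequence. Class $i$ is *positive recurrent* if $m_i<\infty$, and *null recurrent* otherwise.

These assumptions contain no speed of convergence and no bound on the behaviour outside the classes. They follow from the splitting construction of Athreya and Ney [1] and Nummelin [13].

**Proposition 4.1.** *Assume that the $\sigma$-field of $D$ is countably generated and that (C2) holds. For each $i$, suppose that $S^{n_i}(x,\cdot)\ge\varepsilon_i\lambda_i$ for all $x$ in a set $F_i\subset E_i$, where $n_i\ge1$, $\varepsilon_i>0$ and $\lambda_i$ is a probability measure on $F_i$. Suppose also that $v_i(n)=\lambda_iK^n(F_i)$ is positive for large $n$, with $\sum_nv_i(n)=\infty$ and $\limsup_nv_i(n)^{1/n}\le1$.*

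*Then (R1) and (R2) hold. Such sets $F_i$ exist under (C1), and then every $m_i$ is finite.*

*Proof.* Toss an independent fair coin at each time. Start a trial at time $t$ if no trial is running, the coin shows heads, and $X_t\in F_i$ for some $i$. The trial is abandoned if the process leaves $E_i$. Otherwise it ends at time $t+n_i$, and it succeeds with probability $\varepsilon_i\frac{d\lambda_i}{dS^{n_i}(X_t,\cdot)}(X_{t+n_i})$. Let $T$ be the time of the first success and $\xi$ its class. Then (R1) holds, and $\to$ has no cycle by (C2).

If we continue the trials after $T$, then $\theta^nu_i(n)$ is, for $n\geq1$, the $\mathbb P_{\lambda_i}$-probability of a success with mark $i$ at time $n$. Hence $u_i(n)\le v_i(n)$. Requiring heads at time $n$ and tails at the $n_i-1$ preceding times gives $u_i(n+n_i)\ge2^{-n_i}\varepsilon_iv_i(n)$. The first bound shows that $f_i$ has mass at most $1$. The second shows that $f_i$ has mass $1$ and is aperiodic, and that $m_i<\infty$ if $\liminf v_i>0$.

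Under (C1), the invariant measure $\nu_i$ is a maximal irreducibility measure of $K_{E_i}$. By the small set theorem [13, Theorem 2.1], some power of $K_{E_i}$ is bounded below by a fixed non-zero measure on a set $F_i$ with $\nu_i(F_i)>0$. After applying a further power of $K_{E_i}$ and restricting, we may take this measure on $F_i$. Invariance gives $\lambda_i\le C\nu_i$, so $v_i$ is bounded. Fatou's lemma gives $\liminf v_i\ge\lambda_i(\eta_i)\nu_i(F_i)>0$. ∎

From now on we assume (R1) and (R2). Fix an initial law $\mu$ with $\mathbb P_\mu(T<\infty)>0$ and a measurable $\varphi\ge1$.

A *route* of length $|c|=r$ is a sequence $c=(i_0,\dots,i_r)$ with $f_{\mu,i_0}\not\equiv0$ and $i_0\to\dots\to i_r$. It is *complete* if $i_r$ is *terminal*, meaning that no arrow leaves $i_r$. Define
$$w_c=u_{i_0}*\dots*u_{i_r},\qquad e_c=f_{\mu,i_0}*f_{i_0,i_1}*\dots*f_{i_{r-1},i_r},\qquad a_c=e_c*g_{i_r},$$
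$$\kappa_c=\sum_ne_c(n)>0,\qquad\pi_i=\sum_ng_i(n),\qquad\pi_c=\pi_{i_r}.$$
Thus $\sum_na_c(n)=\kappa_c\pi_c$.

The Markov property at $T$ gives
$$\mu K^n=g_\mu(n)+\sum_i\sum_{k=1}^nf_{\mu,i}(k)\,\lambda_iK^{n-k}.$$
Iterating this identity and grouping equal consecutive marks, we obtain
$$\mu K^n=g_\mu(n)+\sum_c(a_c*w_c)(n). \tag{4.1}$$
If $i$ is terminal, then $g_i(n)K=g_i(n+1)+f_i(n+1)\lambda_i$ and $g_i(0)=\lambda_i$. Summing over $n$ gives $\pi_iK=\pi_i$. So $\pi_i$, when finite, is a multiple of a QSD.

### 4.1 Case where the classes are positive recurrent

Let $j$ be the supremum of the lengths of the routes. When $j<\infty$, set
$$\Lambda=\frac1{j!}\sum_{|c|=j}\frac{\kappa_c\,\pi_c}{m_{i_0}\cdots m_{i_j}},\qquad A_r(n)=\sum_{|c|=r}\ \sum_{k\le n}a_c(k)(\varphi).$$
The quantity $A_r(n)$ is a truncated exponential moment, at the critical rate $\theta^{-1}$, of the trajectories with $r+1$ regenerations that all have different marks. Routes of length $j$ are complete, so $\Lambda K=\Lambda$.

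**Theorem 4.2.** *Assume that $\sup_im_i<\infty$, that $j<\infty$ and that $\mu K^n\varphi<\infty$ for all $n$. Then $\Lambda\in\mathcal M(\varphi)$ and $\|n^{-j}\mu K^n-\Lambda\|_\varphi\to0$ if and only if*
$$\sup_nA_j(n)<\infty,\qquad A_r(n)=o(n^{j-r})\ \text{ for }0\le r<j,\qquad g_\mu(n)(\varphi)=o(n^j). \tag{4.2}$$

*Remark 5.* Exponential moments need only be finite along the longest routes. Along a route that is shorter by $k$ classes, they may diverge at any rate $o(n^k)$. △

*Proof of Theorem 4.2.* Let $m=\sup_im_i$ and $Y_r=\sum_{|c|=r}a_c*w_c$. For $|c|=r$ we have $w_c(n)\le(n+1)^r$, and the renewal theorem gives $n^{-r}w_c(n)\to1/(r!\,m_{i_0}\cdots m_{i_r})$.

Since $1\le m_i\le m$, the first condition in (4.2) is equivalent to $\Lambda(\varphi)<\infty$. Under this condition, dominated convergence in $(c,k)$ shows that
$$n^{-j}Y_j(n)=\sum_{|c|=j}\sum_ka_c(k)\,n^{-j}w_c(n-k)\longrightarrow\Lambda\quad\text{in }\mathcal M(\varphi).$$
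All terms of (4.1) are non-negative. So it remains to show, for $r<j$, that $Y_r(n)(\varphi)=o(n^j)$ if and only if $A_r(n)=o(n^{j-r})$.

One implication follows from $Y_r(n)(\varphi)\le(n+1)^rA_r(n)$. For the other, Wald's identity gives $\sum_{k\le n}u_i(k)\ge n/m$. Therefore
$$(n/m)^{r+1}A_r(n)\le\sum_{k\le(r+2)n}Y_r(k)(\varphi),$$
and the right side is $o(n^{j+1})$ when $Y_r(n)(\varphi)=o(n^j)$. ∎

### 4.2 Case where the classes may be null recurrent

**Assumption (M).** The set $I$ is finite, $\sum_ng_\mu(n)(\varphi)<\infty$, and $\pi_i(\varphi)<\infty$ for all $i$.

For $\varphi=1$ and $\theta<1$, this says that $\theta^{-(T\wedge\tau_\partial)}$ is integrable under $\mathbb P_\mu$ and under each $\mathbb P_{\lambda_i}$. Since $f_{\lambda,i}(n)\le\theta^{-1}g_\lambda(n-1)(D)$ for any initial law $\lambda$, all the $\kappa_c$ are finite. In the next theorem, sums and maxima over $c$ run over the complete routes.

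**Theorem 4.3.** *Assume (M), and let $p(n)=\sum_c\kappa_cw_c(n)$.*

(i) *Without further assumption,*
$$\Big\|\mu K^n-\sum_c\kappa_cw_c(n)\,\pi_c\Big\|_\varphi=o\big(p^\uparrow(n)\big).$$

(ii) *If every complete route contains a positive recurrent class, then*
$$\Big\|\mathbb P_\mu(X_n\in\cdot\mid n<\tau_\partial)-\frac{\sum_c\kappa_cw_c(n)\pi_c}{\sum_c\kappa_cw_c(n)\pi_c(D)}\Big\|_\varphi\to0 .$$
*If moreover all complete routes end at the same class $i$, the Yaglom limit exists and equals $\pi_i/\pi_i(D)$.*

(iii) *Suppose that each $f_i$ has an exponent $\alpha_i\in[0,1]$. Set*
$$\beta_c=\sum_{i\in c}\alpha_i,\qquad\rho_c(n)=\frac1n\prod_{i\in c}\frac1{1-\hat f_i(1/n)},\qquad\rho=\sum_c\rho_c,\qquad j=\max_c\beta_c-1.$$
*Then*
$$\Big\|\mu K^n-\sum_c\frac{\kappa_c\,\rho_c(n)}{\Gamma(\beta_c)}\,\pi_c\Big\|_\varphi=o\big(\rho^\uparrow(n)\big),$$
*and $\rho^\uparrow\sim\rho$ if $j>0$. In particular, if $1-\hat f_i(s)\sim d_is^{\alpha_i}$ with $d_i,\alpha_i>0$ for all $i$, and if $j\ge0$, then*
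$$n^{-j}\mu K^n\longrightarrow\frac1{\Gamma(j+1)}\sum_{c:\ \beta_c=j+1}\frac{\kappa_c\,\pi_c}{\prod_{i\in c}d_i}\quad\text{in }\mathcal M(\varphi). \tag{4.3}$$

*Remark 6.* A positive recurrent class has $\alpha_i=1$ and $d_i=m_i$. So the number of classes in the formula for $j$ of [5] is replaced by the sum of their exponents. In (ii), no regularity is required of the null recurrent classes. △

*Proof of Theorem 4.3.* (i) There are finitely many routes. Each route $c$ extends to a complete route $c'$, and $w_c\le w_{c'}\le Cp$. By Proposition 3.1(i),
$$\|(a_c*w_c)(n)-w_c(n)\kappa_c\pi_c\|_\varphi=o(p^\uparrow(n)).$$
If $c$ is not complete, Proposition 3.1(ii) gives $w_c(n)=o(p^\uparrow(n))$. Finally, $g_\mu(n)(\varphi)\to0$ and $p^\uparrow(n)\ge p(0)>0$. We conclude by (4.1).

(ii) Let $c$ be complete, and write $w_c=u_i*w$ with $m_i<\infty$. Choose $N$ such that $u_i(k)\ge1/(2m_i)$ for $k\ge N$. Since $u_i\le1$, we have $\sum_{k\le n}w(k)\ge w_c^\uparrow(n)$. With Proposition 3.1(ii), this gives
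$$2m_i\,w_c(n)\ge\sum_{k\le n}w(k)-\sum_{k<N}w(n-k)\ge(1-o(1))\,w_c^\uparrow(n).$$
Hence $p^\uparrow=O(p)$. Since $\pi_c(D)\ge1$, the claim follows from (i) by normalisation.

(iii) Proposition 3.2 gives $w_c=\rho_c/\Gamma(\beta_c)+o(\rho^\uparrow)$ for each complete route. So $p^\uparrow=O(\rho^\uparrow)$, and the estimate follows from (i). The sequence $\rho$ is regularly varying with index $j$, so $\rho^\uparrow\sim\rho$ if $j>0$. In the last case, $\rho_c(n)\sim n^{\beta_c-1}/\prod_{i\in c}d_i$ and $\rho^\uparrow(n)=O(n^j)$. ∎

## 5 Discrete state spaces

Let $D$ be countable, and set
$$\theta=\sup_{x\in D}\limsup_nS^n(x,x)^{1/n}.$$
We assume that $\theta>0$, which means that some state can be revisited. A communication class is *critical* if $\sum_nK^n(x,x)=\infty$ at its points.

**Theorem 5.1.**

(i) *Let $(E_i)_{i\in I}$ be any family of aperiodic critical classes, and let $o_i\in E_i$. Then (R1) and (R2) hold with $\lambda_i=\delta_{o_i}$, where $T$ is the first positive time at which $X$ visits $O=\{o_i:i\in I\}$. The supremum of the lengths of the routes from $\delta_x$ is the index $h(x)$ for this family.*

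(ii) *Assume that all critical classes are aperiodic. Assume that there are a finite set $F$ and finite functions $V\ge0$ and $\varphi\ge1$ such that*
$$SV<\infty\ \text{ on }F,\qquad SV\le\theta\,(V-\varphi)\ \text{ on }D\setminus F. \tag{5.1}$$
*Then there are finitely many critical classes, and (M) holds for this family, for suitable points $o_i$ and every $\mu=\delta_x$.*

*Consequently, if no critical class is accessible from $x$, then $\sum_nK^n\varphi(x)<\infty$. Otherwise a QSD exists and Theorem 4.3 applies to $\delta_x$. If in addition the critical classes are positive recurrent, then (1.1) holds in $\mathcal M(\varphi)$ with $j=h(x)$.*

*Remark 7.* Theorem 5.1 of [5] and the criteria of [18] require $SV\le\gamma V$ off a suitable set, with $\gamma$ strictly below the dominant rate. If this holds off a finite set with $\gamma<\theta$, $V\geq1$ and $SV<\infty$, then (5.1) holds for $\varphi=V$ and the function $\theta V/(\theta-\gamma)$. Condition (5.1) reaches the endpoint $\gamma=\theta$. For irreducible chains, a critical moment of this kind appears in the existence criterion of [2]. △

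*Proof of Theorem 5.1.* (i) Assumption (R1) is clear, and $\to$ has no cycle because the $E_i$ are distinct classes. We have $u_i(n)=K^n(o_i,o_i)$. By the definition of $\theta$, $\hat u_i(s)<\infty$ for $s>0$, so $f_i$ has mass at most $1$. The mass equals $1$ because $E_i$ is critical, and $f_i$ is aperiodic by assumption.

Every route is a chain issued from $x$. Conversely, given such a chain, some path of positive probability visits its points $o_i$ in order. The distinct marks of this path form a route that is at least as long.

(ii) Let $H=K\mathbb 1_{D\setminus F}$ and $\Phi=\sum_nH^n\varphi$. Iterating $V\ge\varphi+HV$ gives $\Phi\le V$ off $F$, and then $\Phi\le\varphi+KV<\infty$ on $F$. A class that avoids $F$ has $K^n(x,x)=H^n(x,x)$, so it is not critical. Hence there are finitely many critical classes, and we can choose $O\subset F$.

Let $F'=F\setminus O$ and $B=\sum_nH^nK\mathbb 1_{F'}$. This kernel is finite, since $B1\le\Phi/\theta$. Decomposing at the visits to $F'$ gives
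$$\sum_ng_{\delta_x}(n)(\varphi)=\sum_kB^k\Phi(x),\qquad\sum_ng_{\delta_y}(n)(\{y\})=\sum_kB^k(y,y)\quad(y\in F').$$
The last sum is finite if the class of $y$ is not critical. If $y\in E_i$, fix shortest paths from $o_i$ to $y$ and from $y$ to $o_i$. Adding them to the loops at $y$ that avoid $o_i$ produces distinct first-return loops at $o_i$. So the sum is at most $C\sum_nf_i(n)<\infty$.

By the Perron–Frobenius theorem, the finite matrix $(B(y,y'))_{y,y'\in F'}$ therefore has spectral radius less than $1$. Thus $\sum_kB^k\Phi(x)<\infty$ for all $x$, which is (M). If no critical class is accessible from $x$, then $\delta_xK^n=g_{\delta_x}(n)$. The other statements follow from the invariance of $\pi_i$ for terminal $i$ and from (4.3). ∎

We end with three examples, all with $\theta=1/4$. Given a renewal law $f$, build a class on $\{k\geq0:\bar f(k)>0\}$ as follows. From the origin $0$, the process jumps to $k-1$ with probability $\theta^kf(k)$. From $k\ge1$, it moves to $k-1$. The return law $f_i$ of this class is $f$, and
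$$\pi_i(D)\le1+\sum_kf(k)\sum_{1\le n<k}\theta^{k-n}<\infty.$$
To put classes in series, link each origin to the next with probability $1/4$. All remaining probability goes to $\partial$.

**Example 1 (no gap, and arbitrary exponents).** Take $f(k)$ proportional to $k^{-3}$. The class is positive recurrent, and (4.3) applies. However, $u(n)-1/m$ is not exponentially small, since otherwise $\hat f=1-1/\hat u$ would be analytic at $0$. So Assumption (B1) of [5], which forces geometric convergence, fails for every weight. Putting in series classes with $f_i(k)$ proportional to $k^{-1-\alpha_i}$, $0<\alpha_i<1$, yields (1.1) with any prescribed real $j\ge0$.

**Example 2 (the range $j\ge0$ is sharp).** Let $-1<j<0$, and take one class with $f(k)$ proportional to $k^{-2-j}$. Choose a summable $\varepsilon\geq0$ such that $n^{-j}\varepsilon(n)$ is unbounded, and let $\mu(k)=c\,\theta^k\varepsilon(k)$ for $k\ge1$. Then (M) holds with $\varphi=1$, but $\mu K^n(\{0\})\ge c\,\varepsilon(n)$. So (4.3) fails.

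**Example 3 (regular variation cannot be dropped).** For each integer $j\ge0$, we build a chain satisfying (M) such that $n^{-j-1}\sum_{k\le n}\delta_xK^k$ converges to a non-zero multiple of a QSD, although there is no Yaglom limit from $x$.

Let $A=j+4$ and $r=A(j+1)-1$. Define $L_0=q_0=1$, $L_k=(k+1)q_{k-1}$ and $q_k=L_k^A$. Let $f$ be the law on $\{q_k:k\ge0\}$ with $\bar f(q_k)=1/(2L_k)$. It is aperiodic since $f(1)=1/2$. Let $u$ be its renewal sequence and $w=u^{*r}$.

For $q_k\le n<q_{k+1}$, all renewals in $[0,n]$ precede the first jump larger than $q_k$. Hence $\sum_{l\le n}u(l)\le2L_k\le2n^{1/A}$, and
$$\sum_{l\le n}w(l)\le2^rn^{r/A}=o(n^{j+1}). \tag{5.2}$$

Now fix $k\ge1$. In each of the $r$ factors $u=\sum_lf^{*l}$, keep only the terms with $l<L_k$ and all jumps at most $q_k$. The retained part of $w$ has mass at least $(L_k/2)^r$. It is carried by integers smaller than $rL_k^{A+1}$ of the form $aq_k+b$, with $0\le a<rL_k$ and $0\le b<rL_kq_{k-1}$. So one of them, say $n_k$, satisfies $w(n_k)\ge cL_k^{r-2}/q_{k-1}$. Since $r-2-j(A+1)=1$, we get
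$$\frac{w(n_k)}{(n_k+1)^j}\ge\frac{cL_k}{q_{k-1}}=c\,(k+1)\to\infty. \tag{5.3}$$

Let a state $x$ jump with equal probabilities to the first origins of two branches. The first branch consists of $j+1$ classes in series with return law $\delta_1$. The second consists of $r$ classes in series with return law $f$.

Under $\delta_xK^n$, the first branch has mass equivalent to $cn^j$, asymptotically carried by its last state. Let $y(n)$ be the mass of the second branch. By (4.1) and (5.2), $\sum_{l\le n}y(l)=o(n^{j+1})$, which gives the Cesàro convergence. By (5.3) and the bound $y(n+r)\ge c\,w(n)$, the sequence $n^{-j}y(n)$ is unbounded. The conditional probability of the second branch therefore has lower limit $0$ and upper limit $1$.
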